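\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\F}{\bar F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Stable Matchings with Weakly Correlated Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ men and $n$ women have independent Mallows preferences with parameter $q$, the number of stable matchings grows exponentially in $n$. Hoffman, Levy and Mossel proved this with a non-explicit rate $\gr_q$. We show that $\gr_q\sim\kappa(1-q)/\log\frac1{1-q}$ as $q\to1$, for an explicit constant $\kappa=1.075\ldots$. The same law holds when $q$ tends to $1$ with $n$, provided that $n(1-q)$ exceeds a fixed power of $\log n$. Below that threshold the number of stable matchings is at most quasi-polynomial.
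\end{abstract}

\section{Introduction}

In the marriage problem, $n$ men and $n$ women each hold a strict ranking of the other side. A way of pairing them off is stable if it leaves no man and woman who would both rather be with each other. The deferred acceptance algorithm of Gale and Shapley \cite{GS} always finds a stable matching. There may be many others, and their number depends strongly on how much the rankings agree.

\subsection{Number of Matchings}
The largest possible number of stable matchings is exponential in $n$. The lower bound goes back to Irving and Leather \cite{IL}. The upper bound is due to Karlin, Oveis Gharan and Weber \cite{KOW}, and its base has recently been brought below $3$ \cite{KWY}. For independent uniform rankings, by contrast, Pittel \cite{Pit} showed that the expected number is asymptotic to $e^{-1}n\log n$.

The Mallows measure \cite{Mal} interpolates between unanimous rankings ($q=0$) and uniform ones ($q=1$). Let $Z_{q,n}$ be the number of stable matchings under independent Mallows rankings.

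\begin{thm*}[Hoffman, Levy and Mossel \cite{HLM}; see also \cite{Levy}]
For each $q\in(0,1)$, the sequence $n^{-1}\log Z_{q,n}$ converges in probability to a constant $\gr_q\in(0,\infty)$. The function $\gr$ is continuous, and it tends to $0$ as $q\to0$.
\end{thm*}

This leaves open how exponential growth gives way to Pittel's polynomial count. The proof in \cite{HLM} cuts the market at places that no stable couple crosses, and the estimates for such places degenerate as $q\to1$. To our knowledge it was not known even that $\gr_q$ tends to $0$ in this limit. Related work concerns partners rather than matchings. Gimbert, Mathieu and Mauras \cite{GMM} bound the spread of a person's stable partners under several kinds of correlation. Wang \cite{Wang}, using an inequality of Holzman and Samet \cite{HS}, shows that for fixed $q$ the indices of Mallows partners differ by $O(\log n)$.

\subsection{Notation}
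Each side is indexed by $1,\dots,n$. Person $p$ has a permutation $\sigma_p$ and prefers $j$ to $k$ if $\sigma_p(j)>\sigma_p(k)$. These permutations are independent, with $\P(\sigma_p=\sigma)$ proportional to $q^{\inv(\sigma)}$, where $\inv$ counts inversions. A \textbf{pair} is any man and any woman, and a \textbf{couple} is a matched pair. We write $M_0$ for the stable matching that is best for all men and worst for all women, and $M_1$ for the opposite extreme.

Given a stable matching $M$, a man's \textbf{pointer} is his favorite among the women who prefer him to their husbands, if there are any. A \textbf{rotation} of length $k$ \textbf{exposed} in $M$ is a cyclic sequence of couples $(m_i,w_i)_{i\in\mathbb Z/k}$ of $M$ in which $m_i$ points to $w_{i+1}$. We use three classical facts.
\begin{enumerate}
\item[(F1)] \cite{IL,GI} The rotations carry a partial order, and the map sending $M$ to its set of exposed rotations is a bijection from stable matchings to antichains. There are at most $n^2$ rotations. The pairs $(m_i,w_{i+1})$ of a rotation occur in a stable matching. A woman with $N+1$ stable partners lies in exactly $N$ rotations.
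\item[(F2)] \cite{KMP} After men-proposing deferred acceptance has produced $M_0$, let a woman $w_0$ dismiss her husband and keep no later proposer. Continue until some man runs out of women. This is her \textbf{rejection chain}. A \textbf{return} is a proposal that she prefers to all earlier ones. The returning men are exactly her other stable partners, and each return completes a stable matching.
\item[(F3)] If some women truncate their lists but keep their $M_0$-husbands, deferred acceptance still produces $M_0$. Indeed, every stable matching of the truncated market is then perfect \cite{GSo}, and hence stable in the original market.
\end{enumerate}

Put $h=\log(1/q)$, $L=1/h$ and $\lambda=\log L$. The \textbf{position} of index $i$ is $ih$, and distances refer to positions. We write $x_m$ and $y_w$ for the positions of a man and a woman. All estimates are for $q\to1$ and are uniform in $n$. The letters $c,C$ denote positive absolute constants, and $\tO(u)$ means $O(\lambda^Cu)$. A quantity is \textbf{negligible} if it is $O(L^{-K})$ for every $K$, and an event is negligible if its probability is.

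\subsection{Statement of Main Results}
Let
$$\ell_q=\frac1{1-q}\log\frac1{1-q},\qquad u_k=\frac1\pi\int_{-\infty}^\infty\Bigl(\frac{\sin t}t\Bigr)^{2k}dt,\qquad \kappa=\log2\sum_{k\ge2}\frac{u_k}k=1.075\ldots.$$
Here $u_k$ is the density at $0$ of a sum of $2k$ independent uniform variables on $[-\frac12,\frac12]$.

\begin{thm}\label{thm:main}
As $q\to1$, we have $\gr_q\sim\kappa/\ell_q$. In particular, $\gr$ extends continuously to $[0,1]$, vanishes at both ends, and attains its maximum in the interior.
\end{thm}

This follows from an estimate that assumes no relation between $n$ and $q$.

\begin{thm}\label{thm:unif}
There is an absolute constant $A_0$ such that, as $q\to1$ and uniformly in $n\ge2$,
$$\E\log Z_{q,n}=(\kappa+o(1))\frac n{\ell_q}+O(\log^{A_0}n).$$
If $q=q_n\to1$ and $n(1-q)\ge\log^{A_0+2}n$, then $(\ell_q/n)\log Z_{q,n}\to\kappa$ in probability.
\end{thm}

The proof also gives sharp answers, for $q$ near $1$, to the first two questions at the end of \cite{HLM}.

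\begin{thm}\label{thm:gap}
Choose a woman uniformly from a unit interval of positions at distance at least $\lambda^{A_0}$ from both ends of the market. As $q\to1$, she has more than one stable partner with probability $(1-q)^{1+o(1)}$. The difference between her index and her partner's, divided by $\ell_q$, converges in law to the uniform distribution on $[-\frac12,\frac12]$.
\end{thm}

The constant $\kappa$ counts loops. A rejection chain moves from a man to the woman who accepts him, and from her to her former husband. Both moves are nearly uniform on an interval of $\ell_q$ indices. The chain therefore closes after $k$ steps with probability about $u_k/\ell_q$. Each closed loop is a rotation, which is seen from $k$ starting points and doubles the number of stable matchings. The difficulty is to prove that the market really has this homogeneous structure.

Rejection chains were used to count stable partners in \cite{KMP,IM,AKL}, and our loop count resembles cycle popping \cite{Wil}. Mean-field descriptions of logit markets appear in \cite{Men,ABZ}.

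In Section~\ref{sec:util} we represent Mallows rankings by nearly independent logistic utilities. Section~\ref{sec:lln} proves a law of large numbers for proposals, and Section~\ref{sec:eq} uses it to identify the local statistics of every stable matching. Section~\ref{sec:chain} counts rotations away from the ends of the market, and Section~\ref{sec:ends} controls the ends. The theorems are deduced in Section~\ref{sec:proof}.

\section{Coupling with logistic utilities}\label{sec:util}

In this section we show that couples are short and that preferences look locally independent. We use the displacement bound \cite[Theorem 1.1]{BP}
\begin{equation}\label{eq:disp}
\P(|\sigma_p(j)-j|\ge s)\le2q^s.
\end{equation}

\subsection{Short couples}
Call a pair \textbf{viable} if each member likes the other at least as much as his or her worst stable partner. Writing $i_p$ for the index of $p$, set
$$D_k=\max_{p,j}\Bigl(|\sigma_p(j)-j|-\frac{|i_p-k|+|j-k|}{100}\Bigr).$$
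The next lemma adapts the crossing argument of \cite{HS,HLM}.

\begin{lemma}\label{lem:short}
We have $\P(D_k\ge s)=O(L^2q^s)$. Every viable pair with indices $j\le k\le i$ satisfies $i-j\le20D_k$.
\end{lemma}

\begin{proof}
The first claim follows by summing \eqref{eq:disp}. Write $D=D_k$. In a stable matching, choose a couple with indices $i\ge j$ that maximizes $S=i-j-\frac12|i-k|$. We claim that $S\le7D$.

Suppose that $S>0$, and put $d=i-j$ and $r=\lfloor(i+j)/2\rfloor$. By counting, some couple with indices $j'\le r<i'$ has its genders in the opposite order. Its length $d'$ satisfies $d'\le d+\frac12\max(d,d')$ by maximality, so $d'\le2d$. Since $|i-k|<2d$, all four indices are within $5d$ of $k$. The displacements among them are thus at most $D+d/10$. Now $i'-j\ge d/2$ and $i-j'\ge d/2$, so $i$ and $i'$ block unless $D+d/10\ge d/4$. Hence $S\le d\le7D$.

Now take a viable pair with $j\le k\le i$ and $d=i-j$. By the claim, the worst stable partner of $i$ has index $j'\ge j+d/2-7D$. If $j'\le j$ we are done. Otherwise $i$ prefers $j$ to $j'$, which forces $j'-j\le2D+(4d+j'-j)/100$. The two inequalities give $d\le20D$.
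\end{proof}

\subsection{Utilities}
Let $f(s)=e^s/(1+e^s)^2$ be the logistic density and $\F(s)=1/(1+e^s)$ its tail. Both have $1$-Lipschitz logarithms, and $f(s)\le\F(s)\le e^{-s}$.

Let $A\ge11$ be an absolute constant, to be chosen in Section~\ref{sec:eq}. No exponent hidden in $\tO$ depends on it. Until Section~\ref{sec:ends} we fix a position $z$ at distance at least $3\lambda^A$ from both $h$ and $nh$. We call $[z-\lambda^A,z+\lambda^A]$ the \textbf{arena}.

For each person $p$ independently, take points $T_1<\dots<T_n$ with independent exponential gaps of mean $h$. Locate them by giving $T_{r_0}-r_0h$ an independent density proportional to $e^{-\sqrt L|s|}$, where $r_0=\lfloor zL\rfloor$. The \textbf{utility} of $j$ to $p$ is $U_p(j)=T_{\sigma_p(j)}$. By Bernstein's inequality, outside a negligible event,
\begin{equation}\label{eq:T}
|T_r-rh|\le L^{-2/5}(1+|rh-z|)\qquad\text{for all }r.
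\end{equation}

The logistic limit of the Mallows measure is due to Starr \cite{Starr}, and the count $N$ in the next proof is studied in detail in \cite{BC}. We need a conditional version.

\begin{lemma}\label{lem:util}
Let $jh$ lie in the arena. Outside a negligible event determined by $(U_p(i))_{i\ne j}$, the conditional density of $U_p(j)$ given these variables is $(1+O(L^{-1/3}))f(u-jh)$ for $|u-jh|\le\lambda^3$.
\end{lemma}

\begin{proof}
We drop $p$ from the notation. Let $|r-j|\le2L\lambda^3$, $J=j-1$ and $N=\#\{i\le J:\sigma(i)>r\}$. Counting inversions of the set $\{i:\sigma(i)>r\}$ shows that $\P(N=k)$ is proportional to $q^{kk'}\binom Jk_q\binom{n-J}{k'}_q$, where $k'=k+r-J$. Therefore
$$\frac{\P(N=k+1)}{\P(N=k)}=\frac{q^{k+k'+1}(1-q^{J-k})(1-q^{n-J-k'})}{(1-q^{k+1})(1-q^{k'+1})}.$$
Each increment of $k$ multiplies this ratio by at most $q^2$. At the real $k$ for which $q^{k+1}+q^{k'+1}=1$, it equals $q^{-1}$ up to a negligible error. So the mode is within $O(1)$ of this $k$, and values at distance $s$ from the mode have probability at most $q^{s(s-1)}$. Thus $hN=\log(1+q^{r-j})+O(L^{-1/3})$ for all such $r$, outside a negligible event.

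The vector $U$ has density proportional to
$$q^{\inv(U)}\exp\bigl(-L(T_n-T_1)-\sqrt L\,|T_{r_0}-r_0h|\bigr),$$
where the $T_r$ are its order statistics. Move $U(j)$ to a point $u$ in the stated range. Outside a negligible event, $T_1$ and $T_n$ do not change and $T_{r_0}$ changes by at most $\lambda^2/L$. The number of inversions involving $j$ is
$$\#\{i<j:U(i)>u\}+\#\{i>j:U(i)<u\}=2N+r-j+O(1),$$
where $r=uL+O(L^{2/3})$ by \eqref{eq:T}. Raising $q$ to this power gives $(1+O(L^{-1/3}))f(u-jh)$.

It remains to normalize. The event $|U(j)-jh|>\lambda^3$ is negligible by \eqref{eq:disp} and \eqref{eq:T}. By Markov's inequality, its conditional probability is at most $1/L$ outside a negligible event.
\end{proof}

For a pair in the arena, let $\xi_{mw}=(U_m(w),U_w(m))$, and let $\mu_{mw}$ be the law with density $f(u-y_w)f(v-x_m)$. We explore the market adaptively, using two operations. To \textbf{inspect} a pair is to reveal both of its utilities. To \textbf{query} an unrevealed pair is to ask whether $\xi_{mw}\in Q$, and to reveal $\xi_{mw}$ if so. We require $Q$ to lie in the square $|u-y_w|,|v-x_m|\le\lambda^3$. We also require the sets queried earlier for this pair to be disjoint from $Q$ and to have total $\mu_{mw}$-measure at most $L^{-1/3}$.

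\begin{lemma}\label{lem:query}
In any exploration there is a stopping time, finite with negligible probability, before which every query has the following property. For $Q'\subseteq Q$, the conditional probability that $\xi_{mw}\in Q'$ is $(1+O(L^{-1/3}))\mu_{mw}(Q')$ plus a negligible error.
\end{lemma}

\begin{proof}
Let $E$ be the union of the exceptional events of Lemma~\ref{lem:util} over people and indices in the arena. Stop when the conditional probability of $E$ exceeds $\P(E)^{1/2}$. By Doob's inequality this has probability at most $\P(E)^{1/2}$. The past is determined by the other pairs and by the fact that $\xi_{mw}$ avoids the earlier sets. Condition further on all the other pairs and apply Lemma~\ref{lem:util} to $m$ and to $w$.
\end{proof}

Put $\varepsilon=L^{-20}$. Let $\cA$ be the event that each person in the arena, of index $k$, has $D_k\le20L\lambda$, satisfies \eqref{eq:T}, and has no two utilities in $[z-2\lambda^A,z+2\lambda^A]$ within $\varepsilon$ of each other. Then $\P(\cA^c)=O(L^{-10})$. On $\cA$, viable pairs that meet or straddle the arena have length at most $400\lambda$.

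\section{A law of large numbers for proposals}\label{sec:lln}

We now describe the offers that the women hold in terms of how far the men have gone down their lists. Set
$$\alpha=\tfrac12(\lambda+\log\lambda),\qquad a_*=\alpha-3\log\lambda,\qquad \delta=L^{-1/10},\qquad\eta=L^{-1/20}.$$

For $\theta\in h\mathbb Z\cap[0,500\lambda]$, \textbf{frame} $\theta$ is obtained by lowering every woman's position, and every utility assigned by a man, by $\theta$. In a given frame, the \textbf{marks} of a pair are
$$t=y_w-x_m,\qquad a=U_m(w)-x_m,\qquad b=U_w(m)-y_w.$$
Under $\mu_{mw}$ the marks $(a,b)$ have density $f(a-t)f(b+t)$. On $\cA$,
\begin{equation}\label{eq:marks}
|a-t|\le21\lambda+\frac{|t+\theta|}{50},\qquad|b+t|\le21\lambda+\frac{|t+\theta|}{50}.
\end{equation}
The first bound holds if $m$ is in the arena, and the second if $w$ is. For a pair in the arena, it follows that all three marks are $O(\lambda)$ if one of them is, or if $a,b\ge0$. We also note that
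\begin{equation}\label{eq:kernel}
\F(a-t)\F(b+t)\le\min\bigl(\lambda^5L^{-1}e^{2a_*-a-b},\,e^{-|t|}\bigr)\qquad(a,b\ge a_*).
\end{equation}
Integrals in $a$ or $b$ run over $[a_*,\infty)$ unless stated otherwise.

In deferred acceptance each man has a \textbf{level}, initially $+\infty$. He lowers it while he is single, and he proposes along a pair when it reaches the mark $a$ of that pair.

\begin{lemma}\label{lem:floor}
Outside a negligible event, the following holds in every frame for every woman $w$ within $\frac23\lambda^A$ of $z$. If at least $L$ men within distance $1$ of $w$ have level at most $\alpha+1$ in $M_0$, then her couple in $M_0$ has $b\ge a_*$.
\end{lemma}

\begin{proof}
Inspect all pairs except those joining $w$ to men within distance $1$. Outside a negligible event the latter pairs lie in their squares, and we intersect the sets below with those squares. Query each of them for $\{a\ge\alpha+1,\,b<a_*\}$. This has measure $O(e^{-\alpha})$, so fewer than $L/2$ queries succeed, outside a negligible event.

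Now run deferred acceptance, skipping the unrevealed pairs. When the man in such a pair reaches level $\alpha+1$, query it for $\{a\ge\alpha+1,\,b\ge a_*\}$. Stop if this succeeds; otherwise inspect the pair and continue. Each query succeeds with probability at least $ce^{-\alpha-a_*}=c\lambda^2/L$. So the event that $L/2$ of them are made and all fail is negligible.

If the couple of $w$ in $M_0$ has $b<a_*$, then she never receives an offer with $b\ge a_*$. In that case our run is the true one and every query fails. Under the hypothesis there are at least $L/2$ queries.
\end{proof}

Fix a frame and a point $z'$ within $\frac12\lambda^A$ of $z$, and let $W=[z'-\lambda^{10},z'+\lambda^{10}]$. A pair is \textbf{local} if $y_w\in W$ and $|t|\le\lambda^2$. It is an \textbf{edge} if, in addition, $a,b\in[a_*,\lambda^2]$. By \eqref{eq:kernel} and Lemma~\ref{lem:query}, nobody has more than $\lambda^7$ edges, outside a negligible event.

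The \textbf{standard exploration} first inspects all non-local pairs. It then runs deferred acceptance, with the women in $W$ refusing offers that have $b<a_*$. Between $\lambda^2$ and $a_*$ a man's level falls in decrements of length $\varepsilon$. Before each decrement we query each of his unrevealed pairs, asking whether it is an edge whose mark $a$ is about to be crossed. He skips the pairs that are not found. If he reaches $a_*$, we inspect all his pairs.

On $\cA$, by \eqref{eq:marks}, he skips only offers that would be refused, and each decrement contains at most one of his marks. By (F3), the output is then $M_0$ provided that all women in $W$ have $b\ge a_*$ in $M_0$. The exploration may be continued by a rejection chain.

The \textbf{record} of a woman in $W$ is the best edge along which she has received an offer, if there is one. We view it as a point $(x,y,a,b)$. Let $g_x(a)$ be the indicator that the man nearest to $x$ has level at most $a$. With $t=y-x$, define
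\begin{gather*}
\Lambda_y(b)=L\iint f(a-t)\F(b+t)g_x(a)\,da\,dx,\qquad H_y=e^{-\Lambda_y},\\
\rho(x,y,a,b)=Lf(a-t)f(b+t)g_x(a)H_y(b).
\end{gather*}
A \textbf{test function} is the indicator of a box in $\mathbb R^4$ times a $1$-Lipschitz function bounded by $1$.

\begin{lemma}\label{lem:lln}
On $\cA$ and outside a negligible event, at all times of the standard exploration and for all test functions $\varphi$,
$$h\sum_{\mathrm{records}}\varphi=\int_{y\in W}\varphi\rho+\tO(\delta).$$
\end{lemma}

\begin{proof}
Cut the relevant part of each of the four axes into $\tO(1/\delta)$ cells of length $\delta$. We denote cells for $x,a,b$ by $X,I,J$. For each $X$, $I$, $j\ge1$ and woman $w$ in $W$, take an independent variable $\zeta(X,I,j,w)$. It equals $J$ with probability $\varepsilon\delta f(a-t)f(b+t)$, evaluated at the centers of the cells, and is otherwise empty.

At the $j$th decrement made in $I$ by a man of $X$, couple $\zeta(X,I,j,w)$ optimally with the answer to the query for $w$. That answer is either empty or the $b$-cell of a new edge. By Lemma~\ref{lem:query}, the chance of disagreement is $O(\delta)$ times the chance that $\zeta$ is nonempty, plus a negligible error. These chances sum to $\tO(\delta L)$ by \eqref{eq:kernel}. The $\tO(L)$ pairs already known to be edges are not queried again, and each causes a further disagreement with probability $\tO(1/L)$. By Chernoff's bound for conditional probabilities, only $\tO(\delta L)$ women are affected, outside a negligible event.

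Fix a deterministic array $k=(k_{X,I})$. Define the ideal record of $w$ to be the triple $(X,I,J)$ with the highest $J$ among her nonempty variables with $j\le k_{X,I}$, breaking ties in a fixed way. Ideal records are independent for different women. There are $\exp(\tO(\delta^{-2}))$ possible arrays and $\exp(\tO(\delta^{-4}))$ sets of four-dimensional cells. Hoeffding's inequality bounds the chance of a deviation $\delta L$ by $\exp(-\delta^2L/\lambda^C)$, and $\delta^2L=\delta^{-8}$. So, outside a negligible event, the number of ideal records in every set of cells is within $\delta L$ of its mean, simultaneously for all $k$.

Now let $k_{X,I}$ be the number of decrements made so far. Then $\varepsilon k_{X,I}=L\int_X\int_Ig+O(1)$. The nonempty variables of $w$ have total intensity $\tO(1)$, and intensity $\tO(\delta)$ in each $J$. Up to an error $\tO(\delta)$ in total variation, they therefore have no ties and form the cell discretization of a Poisson process with intensity $Lf(a-t)f(b+t)g_x(a)$. The highest point of that process has density $\rho(\cdot,y_w,\cdot,\cdot)$. This proves the lemma for unions of cells. The one-dimensional marginals of $\rho$ have densities $\tO(1)$, so it extends to test functions.
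\end{proof}

Cut the $x$-axis into \textbf{blocks} of length $\eta$, and let $\bar g_x$ be the average of $g$ over the block of $x$. By \eqref{eq:kernel}, the quantities $\Lambda_y(b)$ and $\int\varphi\rho$ have the following stability property.
\begin{enumerate}
\item[(S)] Replacing $g$ by $\bar g$ changes them by $\tO(\eta)$. Terms with $|x-y|>2\lambda$ contribute $\tO(1/L)$. As functions of $\bar g$ they are $\tO(1)$-Lipschitz in the norm $\iint|\cdot|\,e^{a_*-a}\,da\,dx$.
\end{enumerate}

\section{The equilibrium profile}\label{sec:eq}

In this section we show that the men's levels have essentially the same distribution in every block and in every stable matching. We first construct this distribution. Let $\psi=f*f$ and $\Psi(s)=\int_s^\infty\psi$. Then $\int f(a-t)\F(b+t)\,dt=\Psi(a+b)$, and both $\psi(s)$ and $\Psi(s)$ equal $(s+O(1))e^{-s}$ for $s\ge1$.

\begin{lemma}\label{lem:G}
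There is a function $G=e^{-\Gamma}$ on $[a_*,\infty)$ with $\Gamma(a)=L\int\Psi(a+b)G(b)\,db$. Uniformly in $a$, both $\Gamma(a)$ and $\gamma(a):=-\Gamma'(a)$ equal
$$(1+o(1))\frac{a+\alpha}\lambda\,e^{\alpha-a}.$$
\end{lemma}

\begin{proof}
The equation defines a continuous self-map of the continuous functions $[a_*,\infty]\to[0,1]$, with equicontinuous image. Schauder's theorem gives a fixed point.

Put $\vartheta=\int e^{\alpha-b}G(b)\,db\le\lambda^3$. From $G\le1$ we get $G\ge\frac12$ beyond $\alpha+6\log\lambda$. Hence $\vartheta\ge\frac12\lambda^{-6}$, and the density $e^{\alpha-b}G(b)/\vartheta$ has mean $\alpha+O(\log\lambda)$. Since $e^{2\alpha}=L\lambda$, it follows that $\Gamma(a)$ and $\gamma(a)$ are $\vartheta$ times the claimed expression. Substituting this into the definition of $\vartheta$ gives $\vartheta^2=(1+o(1))(1-e^{-\vartheta\lambda^3})$. This forces $\vartheta\ge c$, and then $\vartheta\to1$.
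\end{proof}

In particular, $G(a_*+1)$ is negligible and $G'=\gamma G$ is bounded. If $g_x\equiv G$, then $H_y=G$ and $\rho$ becomes
$$\rho^*(t,a,b)=Lf(a-t)f(b+t)G(a)G(b).$$
Under $\rho^*$ the variables $a-\alpha$ and $b-\alpha$ are tight. Given $(a,b)$, the mark $t$ has density
\begin{equation}\label{eq:tlaw}
f(a-t)f(b+t)/\psi(a+b).
\end{equation}
This density is log-concave, symmetric about $(a-b)/2$, and $O(1/\lambda)$. When $a-\alpha$ and $b-\alpha$ are bounded, it equals $(1+o(1))/\lambda$ on $|t|\le\nu\lambda$ for each fixed $\nu<\frac12$. So $t/\lambda$ is then asymptotically uniform on $[-\frac12,\frac12]$.

\begin{prop}\label{prop:eq}
With probability $1-O(L^{-10})$, every stable matching has the following properties in frame $0$. Men within $\lambda^{10}$ of $z$ have $a\ge a_*$, and women within $\lambda^{10}$ of $z$ have $b\ge a_*$. Moreover, $|\bar g_x(a)-G(a)|\le\eta^{1/5}$ for $|x-z|\le2\lambda^9$ and $a\ge a_*$.
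\end{prop}

The profile $G$ solves the limiting equations in every frame, so these equations alone cannot single out frame $0$. The extra information is that a perfect matching carries no net flow across any point. We start with a crude bound in a distant frame and use the flow to slide it toward frame $0$.

Say that $x$ \textbf{passes} at $\theta$ if, in frame $\theta$, the levels in $M_0$ satisfy $\bar g_x(a)\ge G(a)-\eta^{1/2}$ for all $a\ge a_*$. This property is preserved when $\theta$ increases.

\begin{lemma}\label{lem:slide}
There is an absolute constant $B$, not depending on $A$, such that the following holds on $\cA$ outside a negligible event. Let $z'$ be the center of a block within $\frac12\lambda^A$ of $z$, and let $\theta\ge\eta^{1/4}$. If every $x$ within $2\lambda^{10}$ of $z'$ passes at $\theta$, then $z'$ passes at every $\theta'\ge(1-\lambda^{-B})\theta$.
\end{lemma}

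\begin{proof}
There are only polynomially many choices of $(z',\theta)$, so we may fix one and work in frame $\theta$. Since $G(\alpha+1)>0.6$, Lemma~\ref{lem:floor} applies to all women in $W$. So the standard exploration produces $M_0$, and we apply Lemma~\ref{lem:lln} at its end. Define
\begin{gather*}
\Gamma_x(a)=L\iint\F(a-t)f(b+t)H_y(b)\,db\,dy,\\
\chi(x)=\int_x^{x+1}\!\!\int\bigl(\bar g_{x'}(a)-G(a)\bigr)_+e^{a_*-a}\,da\,dx'.
\end{gather*}
We call $\chi(x)\in[0,1]$ the excess at $x$.

\emph{Step 1: a bound for the men.} Let $|x-z'|\le\lambda^9$. A man whose level lies in $(a_1,a_2]\subset[a_*,\infty)$ supplies his wife's record. Apply Lemma~\ref{lem:lln} to such men in the block of $x$, and recall that $\delta=\eta^2$. This gives
$$\bar g_x(a_2)-\bar g_x(a_1)\le\int_{a_1}^{a_2}\bar g_x\cdot(-\Gamma_x')+\tO(\eta).$$
If $\bar g_x<e^{-\Gamma_x}$ at $a_1$, let $a_2$ be the first later point where this fails. The integral is then at most $e^{-\Gamma_x(a_2)}-e^{-\Gamma_x(a_1)}$. Hence, for all $a\ge a_*$,
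\begin{equation}\label{eq:men}
\bar g_x(a)\ge e^{-\Gamma_x(a)}-\tO(\eta).
\end{equation}

\emph{Step 2: the flow creates an excess.} Let $\chi_0$ be the largest excess within $C\lambda$ of $z'$, for a large $C$. Let $\Theta(s)=\min(1,(s-z')_+)$ and $\varphi=\Theta(x)-\Theta(y)$. Since $M_0$ is perfect and the women have been lowered by $\theta$,
$$\theta=h\sum_{\mathrm{couples}}\varphi.$$
On $\cA$, only couples within $O(\lambda)$ of $z'$ contribute. These are records, except for those with $a<a_*$. Because $G(a_*+1)$ is negligible, there are $\tO(L\chi_0+1)$ exceptions. By Lemma~\ref{lem:lln}, (S) and the hypothesis,
$$\theta=\int\varphi\rho^*+\tO(\chi_0+\eta^{1/2}).$$
The integral vanishes by the symmetry $(x,a)\leftrightarrow(y,b)$. Thus $\chi_0\ge\theta\lambda^{-O(1)}$.

\emph{Step 3: an excess spreads.} Suppose that $\chi:=\chi(x_0)\ge\eta^{1/3}$ for some $x_0$ within $O(\lambda)$ of $z'$. The hypothesis and (S) give $H_y(b)\le G(b)+\tO(\eta^{1/2})$ for all $y\in W$ and $b\ge a_*$.

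We do better when $|y-x_0|\le1$ and $b\in[\alpha,\alpha+1]$. In that case $Lf(a-t)\F(b+t)\ge ce^{a_*-a}$ for $x\in[x_0,x_0+1]$. So $\Lambda_y(b)\ge\Gamma(b)+c\chi$, and therefore $H_y(b)\le G(b)-c\chi$. For these $y,b$, and for $|x-x_0|\le\lambda/4$, we have $L\F(a-t)f(b+t)\ge ce^{\alpha-a}/\lambda$. Using Lemma~\ref{lem:G} and $\gamma\le\Gamma$, we get for $a\le\lambda^2$
$$\Gamma_x(a)\le\bigl(1+\tO(\eta^{1/2})\bigr)\Gamma(a)-c\chi e^{\alpha-a}/\lambda\le(1-\chi\lambda^{-3})\Gamma(a)\le\Gamma(a+\chi\lambda^{-3}).$$
For $a>\lambda^2$ we have $\bar g_x(a)=1$. So \eqref{eq:men} yields
\begin{equation}\label{eq:gain}
\bar g_x(a)\ge G(a+\chi\lambda^{-3})-\tO(\eta)\qquad(a\ge a_*,\ |x-x_0|\le\lambda/4).
\end{equation}
Since $G'\ge c$ on $[\alpha,\alpha+2]$, it follows that $\chi(x)\ge\chi\lambda^{-7}$ for $|x-x_0|\le\lambda/5$.

Start from the excess found in Step 2. After $O(1)$ applications of Step 3, we obtain \eqref{eq:gain} at $x=z'$ with a shift of at least $\theta\lambda^{-B}$. As $G(a_*+1)$ is negligible, this is the assertion.
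\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
By \eqref{eq:marks}, on $\cA$ all levels in the arena are negative in the largest frame. So every $x$ passes there. After $O(\lambda^{B+1})$ rounds of Lemma~\ref{lem:slide} we reach a frame $\theta<\eta^{1/4}$. Each round shrinks the range of $x$ by $O(\lambda^{10})$, so we choose $A=B+12$. Returning to frame $0$, the matching $M_0$ has $\bar g_x\ge G-O(\eta^{1/4})$ for $|x-z|\le2\lambda^{10}$.

By Lemma~\ref{lem:floor}, all women within $\lambda^{10}$ of $z$ have $b\ge a_*$ in $M_0$. By Lemma~\ref{lem:lln} and (S), the proportion of women in a block within $3\lambda^9$ of $z$ whose mark is at most $b$ is at most $G(b)+\tO(\eta^{1/4})$.

Now exchange the genders. In $M_1$, all men within $\lambda^{10}$ of $z$ have $a\ge a_*$, and $\bar g_x\le G+\tO(\eta^{1/4})$ within $3\lambda^9$ of $z$. In any stable matching, each person's mark lies between its values in $M_0$ and $M_1$. The proposition follows.
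\end{proof}

\section{Rejection chains}\label{sec:chain}

We now count the rotations that meet a unit interval. We work in frame $0$ with $z'=z$. Let $\cF$ be the information held when the standard exploration finishes deferred acceptance. Let $X_k=X_k(z)$ be the number of women in $[z,z+1)$ who lie in a rotation of length $k$ exposed in $M_0$.

\begin{prop}\label{prop:count}
There are numbers $p_k$, depending only on $k$ and $q$, with $L\lambda p_k\le Ck^{-1/2}$ for all $k\ge2$ and $L\lambda p_k\to u_k$ for each fixed $k$, such that the following hold.
\begin{enumerate}
\item[(a)] Outside an event of probability $O(L^{-5})$, we have $\E[X_k\mid\cF]=Lp_k+\tO(\eta^{1/5})$ for $2\le k\le\lambda^6$.
\item[(b)] Count the incidences between a woman in $[z,z+1)$ and a rotation containing her, omitting rotations of length at most $\lambda^6$ exposed in $M_0$. The count has mean $\tO(1/L)$.
\item[(c)] For fixed $k$, we have $\E X_k^2=\tO(1)$.
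\end{enumerate}
\end{prop}

\subsection{The ideal chain}
A \textbf{step} of a rejection chain lasts until the single man is accepted or makes a return. Its state is his position and level $(x,a)$. We define an ideal version by a sub-Markov kernel $K$. From $(x,a)$, draw the marks $(t',a',b')$ of the new couple and the marks $(t'',a'',b'')$ of the broken couple with density
$$\frac{G(a')}{G(a)}\,Lf(a'-t')f(b'+t')\,\rho^*(t'',a'',b'')\qquad\text{on }\{a'\le a,\ b''\le b'\},$$
and move to $(x+t'-t'',a'')$. The total mass is at most $\int_{a_*}^aG'(a')\,da'/G(a)=1-G(a_*)/G(a)$, and the missing mass is killed. Given the other four marks, $t'$ and $t''$ are independent with densities \eqref{eq:tlaw}.

\begin{lemma}\label{lem:drift}
Let $\Delta$ be the increment of $x+a/2$ in an ideal step, with $\Delta=-1$ if the chain is killed. Then $\E\Delta\le-c$ from every state.
\end{lemma}

\begin{proof}
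By the symmetry of \eqref{eq:tlaw}, the mean of $\Delta$ given $a',b',a'',b''$ is
$$\frac{a'-b'}2-\frac{a''-b''}2+\frac{a''-a}2=-\frac{a-a'}2-\frac{b'-b''}2\le0.$$
For $b'\in[\alpha,\alpha+1]$ we have $L\psi(a'+b')\ge c\gamma(a')$. So the event that $b'\in[\alpha,\alpha+1]$ and $b''\le\alpha-1$ has probability at least $c(1-G(a_*)/G(a))$. Killing has probability at least $G(a_*)/G(a)$.
\end{proof}

The ideal probability of being accepted by one given woman, at position $y$ and with current mark $b$, is
$$r_{y,b}(x,a)=\int_{a_*}^a\frac{G(a')}{G(a)}f(a'-t)\F(b+t)\,da',\qquad t=y-x.$$
We set $p_k=\int\rho^*(t,a,b)\,(K^{k-1}r_{0,b})(-t,a)\,dt\,da\,db$.

\begin{lemma}\label{lem:pk}
We have $L\lambda p_k\le Ck^{-1/2}$, and $L\lambda p_k\to u_k$ for each fixed $k\ge2$.
\end{lemma}

\begin{proof}
Condition on all the $a$- and $b$-marks. The position after $k-1$ steps is a signed sum of $2k-1$ independent variables with densities \eqref{eq:tlaw}, each of variance at least $c\lambda^2$. The sum is log-concave, so its density is at most the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}, which is $O(1/(\lambda\sqrt k))$. Lemma~\ref{lem:G} gives $L\Psi(a'+b)\le C\gamma(a')\gamma(b)$, so $\int r_{0,b}(x,a)\,dx\le C\gamma(b)/L$. The mark $b$ has density at most $\gamma G$, and $\int\gamma^2G=O(1)$. This proves the bound.

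For fixed $k$, the chance of killing tends to $0$, and the $a$- and $b$-marks minus $\alpha$ are tight. Given these marks, the position divided by $\lambda$ thus converges to a sum $S$ of $2k-1$ independent uniform variables on $[-\frac12,\frac12]$. For bounded $a-\alpha$ and $b-\alpha$, Lemma~\ref{lem:G} shows that $L\lambda r_{0,b}(x,a)$ equals $e^{\alpha-b}+o(1)$ if $|x|/\lambda$ stays below $\frac12$ by a fixed margin, and $o(1)$ if it stays above. It is always at most $Ce^{\alpha-b}$. Finally, $e^{\alpha-b}$ has bounded second moment and converges to an exponential variable of mean $1$. So the limit is $\P(|S|\le\frac12)=u_k$.
\end{proof}

\subsection{The true chain}
Continue the standard exploration with the rejection chain of a woman $w_0$ in $[z,z+1)$. We regard her as coupled with her best proposer so far. Call $[z-\lambda^9,z+\lambda^9]$ the \textbf{core}. The configuration at the start of a step is \textbf{regular} if:
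\begin{enumerate}
\item[(i)] the conclusions of Lemmas~\ref{lem:query} and~\ref{lem:lln} are in force, and nobody has more than $\lambda^7$ revealed edges;
\item[(ii)] $|\bar g_x-G|\le2\eta^{1/5}$ for $|x-z|\le2\lambda^9$;
\item[(iii)] every couple that meets or straddles $[z-2\lambda^9,z+2\lambda^9]$ is an edge;
\item[(iv)] no man in the core has a revealed pair whose mark $a$ is at least $a_*$ and below his level.
\end{enumerate}
Regularity is determined by the past. We kill the chain when it becomes irregular, or when a man in the core reaches level $a_*$.

Let the \textbf{good event} be the intersection of $\cA$, the conclusion of Proposition~\ref{prop:eq}, and the complements of the negligible events above for all choices of $w_0$. It has probability $1-O(L^{-10})$.

On the good event the chain is not killed before its last return. Indeed, by (F2), until then each man's level lies between its values in $M_0$ and $M_1$, and all couples are viable. So (ii)--(iv) follow from Proposition~\ref{prop:eq}, Lemma~\ref{lem:short} and \eqref{eq:marks}. Furthermore, during the first $\lambda^6$ steps on the good event, the chain stays in the core and can be killed only by reaching $a_*$. This is because each step moves by at most $2\lambda^2$ and alters only one level.

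\begin{lemma}\label{lem:step}
Suppose that the configuration is regular and that the state $(x,a)$ is in the core. Let $\varphi$ be $1$-Lipschitz and bounded by $1$, and give it the value $0$ if the man reaches $a_*$. Then the conditional mean of $\varphi$ at the end of the step is $K\varphi(x,a)+\tO(\eta^{1/5})$. If his pair with $w_0$ is unrevealed and her record is $(\cdot,y,\cdot,b)$, then the step is a return with probability $r_{y,b}(x,a)+\tO(\eta^{1/5}/L)$.
\end{lemma}

\begin{proof}
By (iv) he can be accepted only along a newly found edge. By Lemma~\ref{lem:query}, at level $a'$ a woman $w$ with current mark $b_w$ accepts him at rate
$$(1+O(L^{-1/3}))f(a'-t)\F(b_w+t)=\tO(1/L),$$
up to negligible errors. The only exceptions are his $\tO(1)$ revealed pairs, and these, like the pair with $w_0$, change the total rate by $\tO(1/L)$. Two edges appear in the same decrement with total probability $\tO(\varepsilon)$.

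By (iii), the couples of the women involved are their records. By (i), (ii) and (S), we may sum the rates against $\varphi$ using $\rho^*$ in place of the records, at a cost of $\tO(\eta^{1/5})$. In particular, the total rate is $\gamma(a')+\tO(\eta^{1/5})$. So he reaches level $a'$ with probability $G(a')/G(a)+\tO(\eta^{1/5})$. Since $a\le\lambda^2$, integrating over $a'$ gives both claims.
\end{proof}

\begin{lemma}\label{lem:late}
The event that the killed chain makes a return after step $\lambda^6$ is negligible.
\end{lemma}

\begin{proof}
In the core, the increments of $x+a/2$ are $O(\lambda^2)$. Truncating the ideal increments at this size has a negligible effect. So the true increments have conditional mean at most $-c$, by Lemmas~\ref{lem:drift} and~\ref{lem:step}. Azuma's inequality bounds by $\exp(-ck/\lambda^4)$ the probability that $k\ge\lambda^6$ consecutive steps in the core lose only $O(\lambda^2)$. Its maximal form bounds by $\exp(-c\lambda^5)$ the probability that a given visit to the core ever gains $\lambda^9/2$.

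A return must come from within $\lambda^2+1$ of $z$. By (iii), a step that enters or crosses the core has length at most $2\lambda^2$. So a late return requires the first event for the initial visit, or the second event for some visit. Each entry into the core uses a new local pair, so there are only polynomially many visits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Call $w_0$, and each woman who has accepted an offer in the chain, visited. A \textbf{hit} is the discovery, within the first $\lambda^6$ steps, of an edge to a visited woman. Every return in those steps is a hit. By \eqref{eq:kernel}, a hit has probability $\tO(1/L)$ and two hits have probability $\tO(L^{-2})$.

Work on the good event. If the first hit is a return at step $k$, then each man in the chain went to his $M_0$-pointer. So $w_0$ lies in a rotation of length $k$ exposed in $M_0$. Conversely, such a rotation with $k\le\lambda^6$ causes a return at step $k$.

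By (F1) and (F2), the number $N$ of returns equals the number of rotations containing $w_0$. Hence she contributes to (b) only if there are two hits, a late return, or a failure of the good event. In the first case alone, $N\le\lambda^6$. For the other two we use the Cauchy--Schwarz inequality and $\E N^2=\tO(L^2)$, which follows from Lemma~\ref{lem:short}. Her mean contribution is $\tO(L^{-2})$, which proves (b).

For (a), Markov's inequality lets us assume that the good event has conditional probability at least $1-L^{-5}$ given $\cF$. It suffices to find the probability of a return at step $k$ up to an error $\tO(\eta^{1/5}/L)$. With probability $1-\tO(1/L)$, there has been no earlier hit and the pair joining $w_0$ to the man of step $k$ is unrevealed. Indeed, she has only $\tO(1)$ revealed edges, and a given man is displaced at a given step with probability $\tO(1/L)$. The complementary event contributes $\tO(L^{-2})$.

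The function $Lr_{y,b}$ and its first derivatives in $x,a,y,b$ are $\tO(1)$. The same holds for $K^j(Lr_{y,b})$, uniformly in $j$, because $K$ commutes with translations in $x$ and $|\partial_aK\varphi|\le2\gamma(a)\|\varphi\|_\infty$. We may thus apply Lemma~\ref{lem:step} $k$ times. If $w_0$ starts with record $(x,y,a,b)$, the probability of a return at step $k$ is
$$K^{k-1}r_{y,b}(x,a)+\tO(\eta^{1/5}/L).$$
Summing over $w_0$ by Lemma~\ref{lem:lln}, (ii) and (S) gives (a).

For (c), fix two women $w,w'$ in $[z,z+1)$. After deferred acceptance, follow the pointers from each of them for $k$ steps, querying all remaining edges of each man who is reached. On the good event, if they lie in different exposed rotations of length $k$, then both $w$ and $w'$ acquire a newly found edge. This has probability $\tO(L^{-2})$. Pairs of women in the same rotation contribute at most $k\E X_k$.
\end{proof}

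\section{The two ends of the market}\label{sec:ends}

Proposition~\ref{prop:count} says nothing about women near the ends. We treat them by a cruder argument that is valid everywhere. Split the indices into \textbf{groups} of $\lceil L\rceil$ consecutive integers, the last possibly shorter.

\begin{prop}\label{prop:ends}
Let $\cB$ be a set of women contained in $\nu\ge1$ groups. Let $\cN$ be the number of stable matchings all of whose exposed rotations meet $\cB$. Then $\E\log\cN=O(\nu\log^5n)$.
\end{prop}

Few stable matchings have few exposed rotations, by (F1). We will show that a given matching, conditioned to be stable, is likely to have few exposed rotations meeting $\cB$. Since we condition on a rare event, we need an exact description of the Mallows measure. It comes from a case of Ramanujan's $q$-beta integral \cite{Ask}.

\begin{lemma}\label{lem:prod}
Let $\sigma$ be Mallows, fix $j$, and let $V=\{i:\sigma(i)>\sigma(j)\}$. Put $d_i=n-i+\mathbf 1_{i<j}$ and $\Pi(s)=\prod_{i=0}^n(1+sq^i)$. Given $\sigma$, draw a \textbf{threshold} $s>0$ with density proportional to $s^{|V|}/\Pi(s)$. Then $(V,s)$ has density
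$$c_{n,q}\,q^{n-j}\,\Pi(s)^{-1}\prod_{i\in V}sq^{d_i}.$$
In particular, given $s$, the events $i\in V$ are independent with odds $sq^{d_i}$. Given $\sigma$, we have $\bigl|\log s-h|V|\bigr|\le C\log n$ with probability at least $1-1/(2n)$.
\end{lemma}

\begin{proof}
Let $k=|V|$ and $(q)_k=\prod_{i=1}^k(1-q^i)$. The number of inversions between $V$, $\{j\}$ and the remaining indices is $\sum_{i\in V}d_i-k(k+1)/2+n-j$. Summing over the orders within the two sets shows that $\P(V)$ is proportional to
$$q^{n-j}\,q^{-k(k+1)/2}(q)_k(q)_{n-1-k}\prod_{i\in V}q^{d_i}.$$
Let $I_k=\int_0^\infty s^k\,ds/\Pi(s)$. Substituting $s\mapsto qs$ gives $I_k+I_{k+1}=q^{-k-1}(I_k+q^nI_{k+1})$ for $k\le n-2$. So $I_k$ is proportional to $q^{-k(k+1)/2}(q)_k(q)_{n-1-k}$, which proves the formula.

The log-density of $u=\log s$ has derivative $k+1-\sum_{i=0}^n\F(ih-u)$. This is at most $-\frac12$ for $u\ge(k+1)h+\log(2n+2)$, and at least $\frac12$ for $u\le kh-\log(2n+2)$. The tail bound follows.
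\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
Fix a perfect matching $M$. Give each woman $w$ the threshold $s_w$ of her husband, and give each man the threshold of his pointer, if he has one. Call $M$ \textbf{tame} if it is stable, all its exposed rotations meet $\cB$, all couples and pointers join groups at distance at most $C\log n$, and $|\log(s_wq^{n-i_w})|\le C\log n$ for all $w$.

\emph{Step 1: reduction to tame matchings.} Let $\mathcal D$ be the event that $D_k\le10L\log n$ for all $k$. It is certain if $n<L$, and otherwise it fails with probability $O(n^{-7})$. On $\mathcal D$, stable couples have length $O(\log n)$ by Lemma~\ref{lem:short}. So do pointers. Indeed, a woman at distance $C\log n$ below a man, if there is one, prefers him to her husband, and his pointer then lies between her and his wife in his ranking.

By Lemma~\ref{lem:prod}, on $\mathcal D$ each matching counted by $\cN$ is tame with conditional probability at least $\frac12$. Hence $\E[\cN;\mathcal D]\le2\sum_M\P(M\text{ is tame})$.

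\emph{Step 2: the law of the pointers.} Given the women's thresholds, the events ``$w$ prefers $m$ to her husband'' are independent. For a fixed man $m$, write $\pi_w$ for their probabilities and $o_w$ for their odds. Stability is an intersection of independent events, one for each man. So the pointers remain independent when we condition on it.

The man $m$ is in no blocking pair and points to $w$ exactly when $w$ prefers him to her husband, his wife is above $w$ in his ranking, and no other woman above $w$ prefers him to her husband. By Lemma~\ref{lem:prod} with $j=i_w$, the density of this event together with his threshold $s$ is
$$c_{n,q}\,q^{n-j}\,\Pi(s)^{-1}\,sq^{d_{M(m)}}\,\pi_w\prod_{v\ne w,M(m)}\bigl(1+(1-\pi_v)sq^{d_v}\bigr).$$
As $w$ ranges over a group $Y$, the exponents $d_v$ change only for $v\in Y$, and only by $1$. Up to bounded factors, the density is therefore proportional to
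\begin{equation}\label{eq:weight}
\frac{o_w}{1+o_w+o'},\qquad\text{where }o'=sq^{n-\min Y}.
\end{equation}

Now condition on the women's thresholds, on the stability of $M$, and on the pointers of the husbands of women outside $\cB$. For each other man, condition on the group of his pointer and on his threshold. These data determine whether $M$ is tame, and we assume that it is.

The odds in \eqref{eq:weight} then lie in $[n^{-C},n^C]$, for a larger $C$. They change by a bounded factor as $m$ varies in a group. Define the \textbf{type} of a man to consist of his group, the group $Y$, and the value of $o'$ truncated to $[1,n^C]$ and rounded to a power of $2$. There are $O(\nu\log^3n)$ types. Each type $\tau$ has a measure $\omega_\tau$ on $Y$ with atoms in $[n^{-O(1)},1]$. Up to bounded factors, a man of this type chooses his pointer from $Y\setminus\{M(m)\}$ in proportion to $\omega_\tau$.

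\emph{Step 3: counting cycles.} Draw an arrow from each woman to her husband's pointer. The basin of $v\in\cB$ is the set of women, including $v$, whose path first meets $\cB$ at $v$. The basins are already known. Let $S_0$ be the set of women in no basin.

Reveal the remaining arrows in runs. A run starts at an unvisited woman of $\cB$ and follows arrows until it reaches a dead end, $S_0$, or the basin of a woman already visited. Let $S_j$ be the union of $S_0$ and the basins visited in the first $j$ runs.

Consider an arrow of type $\tau$ in run $j$, and let $R$ be the union of the basins visited so far in this run. The arrow ends the run if it lands in $R\cup S_{j-1}$, and then $S_j=R\cup S_{j-1}$. Given that it does so, it closes a new cycle with probability at most $C\omega_\tau(R)/\omega_\tau(R\cup S_{j-1})$. (Removing the man's wife from both sets only lowers this ratio.) The expected number of exposed rotations is thus at most
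$$C\,\E\sum_\tau\sum_j\frac{\omega_\tau(S_j)-\omega_\tau(S_{j-1})}{\omega_\tau(S_j)}=O(\nu\log^4n),$$
since each inner sum is $O(\log n)$.

So, for some $J=O(\nu\log^4n)$, a tame matching has at most $J$ exposed rotations with conditional probability at least $\frac12$. By (F1), at most $(n^2+1)^J$ stable matchings have this property. Hence $\E[\cN;\mathcal D]\le4(n^2+1)^J$. We conclude by Jensen's inequality, using $\cN\le n!$ outside $\mathcal D$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Pack as many consecutive intervals $[z,z+1)$ as possible into the positions at distance at least $3\lambda^A$ from both ends. Let $\cB$ be the set of remaining women. If $n<L$, then $\cB$ lies in one group and Proposition~\ref{prop:ends} gives the result. So assume that $n\ge L$, whence $\lambda\le\log n$. There are $nh+O(\lambda^A)$ intervals, and $\cB$ lies in $O(\lambda^A)$ groups.

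Let $Y=\sum_z\sum_{k\le\lambda^6}X_k(z)/k$, and let $Y'$ be the sum over $z$ of the counts in Proposition~\ref{prop:count}(b). At least $Y$ rotations are exposed in $M_0$, and they form an antichain. At most $Y+Y'$ rotations avoid $\cB$. Every antichain is the union of a set of rotations avoiding $\cB$ and an antichain of rotations meeting $\cB$. So (F1) gives
\begin{equation}\label{eq:sandwich}
Y\log2\le\log Z_{q,n}\le(Y+Y')\log2+\log\cN.
\end{equation}
By Proposition~\ref{prop:count} and dominated convergence, each interval contributes $\lambda^{-1}\bigl(\sum_{k\ge2}u_k/k+o(1)\bigr)$ to $\E Y$, and $\tO(1/L)$ to $\E Y'$. Proposition~\ref{prop:ends} gives $\E\log\cN=O(\log^{A+5}n)$. Since $L\lambda\sim\ell_q$, the first assertion follows.

For the second, let $Y_{k_0}$ be the part of $Y$ with $k\le k_0$. By \eqref{eq:sandwich}, the difference $\log Z_{q,n}-Y_{k_0}\log2$ is nonnegative, and its mean is $O(k_0^{-1/2}n/\ell_q)+o(n/\ell_q)$. It therefore suffices to show, for fixed $k$, that $\sum_zX_k(z)$ has variance $o((nh/\lambda)^2)$.

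Suppose that $|z-z'|\ge2\lambda^{10}$. The exploration for $z$ inspects all pairs of the men near $z'$, so it determines their pointers. By Lemma~\ref{lem:short}, $X_k(z')$ thus agrees with an $\cF$-measurable variable outside an event of probability $O(L^{-10})$. Since $X_k\le2L$, Proposition~\ref{prop:count}(a) shows that the covariance of $X_k(z)$ and $X_k(z')$ is $\tO(\eta^{1/5})$. The other $\tO(nh)$ covariances are $\tO(1)$ by Proposition~\ref{prop:count}(c). This gives the required variance bound once $A_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $n^{-1}\log Z_{q,n}$ are uniformly bounded by \cite{KOW}. So the theorem of \cite{HLM} gives $\gr_q=\lim_nn^{-1}\E\log Z_{q,n}$. Divide the estimate of Theorem~\ref{thm:unif} by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By (F1), a woman has several stable partners exactly when she lies in a rotation. By Proposition~\ref{prop:count}, this has probability at least $c/(L\lambda)$ and at most $\tO(1/L)$. By Lemma~\ref{lem:lln}, Proposition~\ref{prop:eq} and (S), the marks of her couple in $M_0$ have law $\rho^*$ up to $\tO(\eta^{1/5})$ on test functions. Under $\rho^*$, the ratio $t/\lambda$ is asymptotically uniform on $[-\frac12,\frac12]$, and the difference of indices is $tL$.
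\end{proof}

\section{Conclusions and Open Problems}
Theorem~\ref{thm:unif} determines $\log Z_{q,n}$ to first order for all $q\to1$, except when $n(1-q)$ is at most a power of $\log n$. Several questions remain.
\begin{itemize}
\item In that last range we prove only a quasi-polynomial upper bound. Can the error $O(\log^{A_0}n)$ be reduced to $O(\log n)$, the order suggested by Pittel's count at $q=1$?
\item Summing the return probabilities of the ideal chain suggests that the probability in Theorem~\ref{thm:gap} is asymptotic to $1-q$. We have not proved this.
\item Does $\gr_q$ have a unique maximum?
\end{itemize}

\end{document}
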